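\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{construction}[theorem]{Construction}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\GD}{\Gamma_{\rm D}}
\newcommand{\GN}{\Gamma_{\rm N}}
\newcommand{\GC}{\Gamma_{\rm C}}
\newcommand{\gN}{g_{\rm N}}
\newcommand{\muC}{\mu_{\rm C}}
\newcommand{\VC}{\mathcal V_h^{\rm C}}
\newcommand{\cR}{\mathcal R}
\newcommand{\cL}{\mathcal L}
\newcommand{\en}[1]{\lVert #1\rVert_{\rm en}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\osc}{\mathrm{osc}}
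\DeclareMathOperator{\dv}{div}

\title{Sharp two-sided a posteriori bounds on the energy error\\ for Nitsche approximations of frictional contact}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study Nitsche's method of arbitrary degree for unilateral contact with friction on a flat contact boundary, in two and three dimensions. We bound the energy error of the displacement from above and below by equilibrated stress estimators, with no saturation assumption, no regularity beyond $H^1$, and no complementarity term. Let $\eta_2$ be the usual estimator, and let $\eta_\infty$ be obtained by measuring its contact part in the facewise maximum norm. Up to constants and data oscillation, the error lies between $\eta_2^2/\eta_\infty$ and $\eta_\infty$. This holds for Tresca friction, and for Coulomb friction under Renard's uniqueness criterion. For linear elements, the bounds match up to a term located at the rim of the contact boundary. An explicit example shows that both bounds are sharp, and that no local, dimensionally consistent estimator is both reliable and efficient for the energy error.
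\end{abstract}

\noindent\textbf{Keywords:} frictional contact, Nitsche's method, a posteriori error estimate, equilibrated stress reconstruction, energy norm

\smallskip
\noindent\textbf{MSC2020 classification:} 74M15, 74S05, 65N15, 65N30

\section{Introduction}

Nitsche's method enforces contact and friction conditions through a pointwise projection, without Lagrange multipliers \cite{CH,Ch}. The discrete solution satisfies these conditions only approximately, which makes its energy error hard to estimate. The residual estimator of \cite{CFHPR} is reliable under a saturation assumption. The works \cite{DFK,AC} bound a dual norm of the residual instead; see also \cite{CL} for the frictionless case. In \cite{GSV,GV}, saturation is avoided by adding to the estimator a penetration term and square roots of complementarity integrals. The lower bound in \cite{GV} does not cover these terms, and it involves the error on the multiplier. In the recent framework \cite{BSS} for inequalities of the second kind, the general lower bound contains the square root of the error. Efficient estimators are known for conforming linear elements without friction \cite{KVW}, and error identities are known for larger, primal-dual error measures \cite{BGK}.

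Our starting point is the paper of Fontana and Di Pietro \cite{FD}. They derive from an equilibrated stress a guaranteed bound on the dual norm of the residual, and prove efficiency for that norm when $d=2$. Their comparison with the energy error assumes $u\in H^{3/2+\nu}$ and contains the unknown contact traction. They suggest that the terms containing it could be removed.

The ideal result would be a local estimator equivalent to the energy error up to data oscillation. We show that there is none, and we find a sharp substitute. Let $\eta_2$ be an equilibrated estimator of the type used in \cite{FD}, and let $\Lambda=\eta_\infty/\eta_2\ge1$ be the computable ratio defined in \eqref{eq:eta}. Theorem~\ref{th:main} states that, for $d\in\{2,3\}$ and every polynomial degree,
\[
\Lambda^{-1}\eta_2\ \lesssim\ \en{u-u_h}+\osc\ \lesssim\ \Lambda\,\eta_2 .
\]
The upper bound has a guaranteed version (Theorem~\ref{th:basic}). By Theorem~\ref{th:sharp}, neither exponent of $\Lambda$ can be improved. In particular, the dual norm of the residual does not control the energy error. The main tool is an inverse estimate in $H^{1/2}$ for projections of polynomials (Lemma~\ref{lem:inv}). Like \cite{GV}, and unlike \cite{FD}, we assume that the contact boundary is flat. Our lower bound is global, and our constants depend on the degree and on the Nitsche parameter.

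Section~\ref{sec:setting} fixes the setting, and Section~\ref{sec:apost} states the estimates. The stress is reconstructed in Section~\ref{sec:stress}. Section~\ref{sec:test} contains the example proving sharpness, and Section~\ref{sec:proof} the proof of the two-sided bound.

\section{Setting}\label{sec:setting}

\subsection{Continuous problem}

Let $\Omega\subset\R^d$, $d\in\{2,3\}$, be a connected Lipschitz polytope whose boundary is split into $\GD$, $\GN$ and $\GC$, with $|\GD|,|\GC|>0$. We write $(\cdot,\cdot)_X$ and $\|\cdot\|_X$ for the product and norm of $L^2(X)$, omitting $X=\Omega$.

\begin{assumption}[Flat contact boundary]\label{ass:flat}
$\GC$ lies in a hyperplane $H$, has a constant outward normal $n$, and is at positive distance from $\GD\setminus H$.
\end{assumption}

We split vectors throughout $\Omega$ as $v=v^nn+v^t$ with $v^t\perp n$. On other faces, $n$ denotes the normal to that face. Let $\sigma(v)=\lambda(\dv v)I+2\mu\varepsilon(v)$ with constants $\mu>0$ and $\lambda\ge0$, let $f\in L^2(\Omega)^d$ and $\gN\in L^2(\GN)^d$, and set
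\begin{gather*}
V=\{v\in H^1(\Omega)^d: v=0\text{ on }\GD\},\qquad K=\{v\in V: v^n\le0\text{ on }\GC\},\\
a(w,v)=(\sigma(w),\varepsilon(v)),\qquad L(v)=(f,v)+(\gN,v)_{\GN},\qquad \en v^2=a(v,v).
\end{gather*}
Korn's inequality reads $\|\nabla v\|\le C_{\rm K}\en v$ on $V$.

The solution $u\in K$ has the contact traction $\langle\tau,v\rangle=a(u,v)-L(v)$. This functional depends only on $v|_{\GC}$ and satisfies
\begin{equation}\label{eq:normal}
\langle\tau,(u^n-w^n)n\rangle\le0\qquad\forall w\in K.
\end{equation}
For Tresca friction with threshold $0\le s\in L^\infty(\GC)$, the remaining condition is
\begin{equation}\label{eq:tresca}
\langle\tau,u^t-w^t\rangle\le(s,|w^t|-|u^t|)_{\GC}\qquad\forall w\in V.
\end{equation}
The case $s=0$ is frictionless contact. For Coulomb friction with coefficient $\muC$, solutions need not be unique \cite{Hi}, so an error bound requires some hypothesis. As in \cite{HL}, we use the criterion of Renard \cite{Re}, in the following form.

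\begin{assumption}[Coulomb friction]\label{ass:coulomb}
There are a tangential field $\xi$ on $\GC$, with $|\xi|\le1$ and $\xi\cdot u^t=|u^t|$, and a linear map $v\mapsto\phi_vn$ from $V$ to $V$, such that
\[
\phi_v=\xi\cdot v^t\ \text{ on }\GC,\qquad \en{\phi_vn}\le M\en v,\qquad \langle\tau,v^t\rangle=\muC\langle\tau,\phi_vn\rangle .
\]
Moreover, $\kappa:=\muC M<1$.
\end{assumption}

For Tresca friction we put $\muC=\kappa=0$ and $\phi_v=0$. Both assumptions are in force from now on, the second only in the Coulomb case.

\subsection{Discrete problem}

Let $\mathcal T_h$ be a shape-regular conforming simplicial mesh fitted to the partition of $\partial\Omega$. Let $V_h\subset V$ be the Lagrange space of degree $p\ge1$, and $\Pi^p$ the $L^2$-projection onto polynomials of degree $\le p$ on each element or face. A vertex $z$ has the hat function $\psi_z$ and the patch $\omega_z$, of diameter $h_z$. Since $\Omega$ is Lipschitz, the elements of $\omega_z$ are connected through faces containing $z$. We denote by $\VC$ the set of vertices of contact faces, and by $\Gamma_z$ the union of the contact faces containing $z$.

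Let $[\cdot]_S$ be the projection onto the ball of radius $S\ge0$, and $P_S(y)=\min(y^n,0)n+[y^t]_S$. Fix $\gamma_0>0$ and let $\gamma=\gamma_0/h_T$ on $\partial T\cap\GC$. The method of \cite{FD} seeks $u_h\in V_h$ such that
\begin{equation}\label{eq:nitsche}
a(u_h,v_h)-(\tau_h,v_h)_{\GC}=L(v_h)\quad\forall v_h\in V_h,\qquad \tau_h=P_{S_h}(b_h-\gamma u_h),\quad b_h=\sigma(u_h)n .
\end{equation}
Here $S_h=s$ for Tresca friction and $S_h=-\muC\tau_h^n$ for Coulomb friction. Below, $u_h$ is any solution of \eqref{eq:nitsche}, and
\[
e=u-u_h,\qquad r=\tau_h-b_h\ \text{ on }\GC,\qquad \tau_h:=\gN\ \text{ on }\GN .
\]
Constants $C$, and those hidden in $\lesssim$ and $\simeq$, depend only on $d$, $p$, $\gamma_0$, $\lambda$, $\mu$, $C_{\rm K}$, the shape regularity, and $\muC$, $M$. They do not depend on $s$ or on the extent of $\GC$.

\section{A posteriori error analysis}\label{sec:apost}

\subsection{Basic a posteriori error estimate}

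Define the residual and the traction error by
\[
\langle\cR,v\rangle=L(v)-a(u_h,v)+(\tau_h,v)_{\GC},\qquad
\cL(v)=\langle\tau,v\rangle-(\tau_h,v)_{\GC}=a(e,v)-\langle\cR,v\rangle .
\]
For $w\in K$, define the nonnegative gaps
\[
G^n(w)=\int_{\GC}\tau_h^nw^n,\qquad G^t(w)=\int_{\GC}\big(S_h|w^t|+\tau_h^t\cdot w^t\big),\qquad G=G^n+G^t .
\]

\begin{lemma}[Monotonicity]\label{lem:mono}
For $w\in K$ and $v=u-w$,
\[
\cL(v^nn)\le G^n(w),\qquad \cL(v^t)\le G^t(w)+\muC\cL(\phi_vn).
\]
\end{lemma}

\begin{proof}
The first inequality follows from \eqref{eq:normal} and $\tau_h^nu^n\ge0$. For Tresca friction, the second follows from \eqref{eq:tresca} and $|\tau_h^t|\le s$. For Coulomb friction,
\[
\cL(v^t)=\muC\cL(\phi_vn)+(S_h\xi+\tau_h^t,w^t-u^t)_{\GC}.
\]
We conclude using $(S_h\xi+\tau_h^t)\cdot u^t\ge0$ and $\xi\cdot w^t\le|w^t|$.
\end{proof}

Section~\ref{sec:stress} provides a piecewise polynomial tensor $\sigma_h\in H(\dv,\Omega)$ with
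\begin{equation}\label{eq:equil}
\dv\sigma_h=-\Pi^pf\ \text{ in }\Omega,\qquad \sigma_hn=\Pi^p\tau_h\ \text{ on }\GN\cup\GC .
\end{equation}
Let $C_{T,F}$ be the best constant in $\|v-\Pi^0v\|_F\le C_{T,F}h_F^{1/2}\|\nabla v\|_T$, and set
\[
\eta_{\rm eq}^2=\sum_{T}\Big(\frac{h_T}{\pi}\|f+\dv\sigma_h\|_T+\|\sigma_h-\sigma(u_h)\|_T+\!\!\sum_{F\subset\partial T\cap(\GN\cup\GC)}\!\!C_{T,F}h_F^{1/2}\|\tau_h-\sigma_hn\|_F\Big)^2 .
\]
The next bound is of Prager--Synge type \cite{PS}; compare \cite{Rep,BHS}. The real task, carried out in Section~\ref{sec:proof}, is to choose $w$.

\begin{theorem}[Guaranteed upper bound]\label{th:basic}
For every $w\in K$,
\begin{equation}\label{eq:basic}
\en{u-u_h}^2\le\frac{1+\kappa}{1-\kappa}\Big(C_{\rm K}^2\eta_{\rm eq}^2+\en{w-u_h}^2+2G(w)\Big).
\end{equation}
\end{theorem}

\begin{proof}
Since $\sigma(u_h)$ is symmetric, Green's formula gives
\[
\langle\cR,v\rangle=(f+\dv\sigma_h,v)+(\sigma_h-\sigma(u_h),\nabla v)+(\tau_h-\sigma_hn,v)_{\GN\cup\GC}.
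\]
By \eqref{eq:equil}, we may subtract the element and face means of $v$ in the first and last terms. The Poincar\'e and trace inequalities yield
\begin{equation}\label{eq:res}
|\langle\cR,v\rangle|\le\eta_{\rm eq}\|\nabla v\|.
\end{equation}
Let $e_\cR\in V$ represent $\cR$ in the product $a$, so that $\en{e_\cR}\le C_{\rm K}\eta_{\rm eq}$. Put $g=w-u_h$, $v_1=e-e_\cR$, $v_2=e-g$ and $B=\en{e_\cR}^2+\en g^2+2G(w)$. Since $\cL=a(v_1,\cdot)$, Lemma~\ref{lem:mono} gives
\[
a(v_1,v_2)\le G(w)+\kappa\en{v_1}\en{v_2}.
\]
Hence $2(1-\kappa)\en{v_1}\en{v_2}\le\en{v_1-v_2}^2+2G(w)\le2B$. Therefore
\begin{equation}\label{eq:abstract}
\en e^2=\en{e_\cR}^2+\en g^2+2a(v_1,v_2)-\en{e-e_\cR-g}^2\le\frac{1+\kappa}{1-\kappa}B.\qedhere
\end{equation}
\end{proof}

\subsection{Two-sided comparison with the energy norm}

For $z\in\VC$, let $f_z$ be the $L^2(\omega_z)$-projection of $f$ onto polynomials of degree $\le p$. For Tresca friction, let $s_z$ be a best approximation of $s$ in $L^\infty(\Gamma_z)$ of degree $\le p-1$. The data oscillation is defined by
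\begin{gather*}
\osc_z=h_z\|f-f_z\|_{\omega_z}+h_z^{d/2}\|s-s_z\|_{L^\infty(\Gamma_z)},\\
\osc^2=\sum_Th_T^2\|f-\Pi^pf\|_T^2+\sum_{F\subset\GN}h_F\|\gN-\Pi^p\gN\|_F^2+\sum_{z\in\VC}\osc_z^2,
\end{gather*}
where the term in $s$ is omitted for Coulomb friction. It does not depend on $u$ or $u_h$. For $2\le q\le\infty$, let
\[
N_q(v)^2=\sum_{F\subset\GC}h_F|F|^{1-2/q}\|v\|_{L^q(F)}^2,
\]
and define
\begin{equation}\label{eq:eta}
\eta_{{\rm C},q}=N_q(\tau_h-\Pi^p\tau_h),\qquad \eta_q=\|\sigma_h-\sigma(u_h)\|+\eta_{{\rm C},q}+\osc,\qquad \Lambda=\eta_\infty/\eta_2\ge1,
\end{equation}
with $\Lambda=1$ if $\eta_2=0$. The term $\eta_{{\rm C},2}$ gathers the contact and friction estimators of \cite{FD}. Clearly $\eta_{\rm eq}\lesssim\eta_2$.

\begin{theorem}[Two-sided bound]\label{th:main}
Let $E=\en{u-u_h}+\osc$. For $d\in\{2,3\}$, $p\ge1$ and $\gamma_0>0$,
\[
\Lambda^{-1}\eta_2\lesssim E\lesssim\Lambda\eta_2=\eta_\infty .
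\]
Moreover, there is $w\in K$, constructed patchwise from $u_h$ and the data, for which the right-hand side of \eqref{eq:basic} is $\lesssim\eta_\infty^2$.
\end{theorem}

\begin{corollary}[Equivalences]\label{cor}
For every $p$, we have $\eta_\infty\simeq E+\eta_{{\rm C},\infty}$. For $p=1$, we have
\[
\eta_2+\eta_\partial\simeq E+\eta_\partial,
\]
where $\eta_\partial$ is the part of $\eta_{{\rm C},\infty}$ coming from the faces that touch the relative boundary of $\GC$.
\end{corollary}

\begin{remark}[Linear elements in the plane]
Let $d=2$ and $p=1$, let $\GC$ be a segment, and let $s$ be constant in the Tresca case. Then $\eta_\partial$ involves only the two end edges. It vanishes unless the discrete state (contact, stick, direction of slip) changes inside one of them. When it vanishes, $\eta_2\simeq E$.
\end{remark}

\section{Equilibrated stress reconstruction}\label{sec:stress}

The proof of \eqref{eq:res} does not use any symmetry of $\sigma_h$. We can therefore apply the flux equilibration of \cite{DM,BS,EV} row by row, in both dimensions.

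\begin{construction}\label{con}
For each vertex $z$, let $\sigma^z$ minimize $\|\varsigma-\psi_z\sigma(u_h)\|_{\omega_z}$ among the tensors $\varsigma\in H(\dv,\omega_z)$ with rows in the Raviart--Thomas space of index $p$ such that
\begin{itemize}
\item $\dv\varsigma=\Pi^p(-\psi_zf+\sigma(u_h)\nabla\psi_z)$ in $\omega_z$;
\item $\varsigma n=\Pi^p(\psi_z\tau_h)$ on the Neumann and contact faces containing $z$;
\item $\varsigma n=0$ on the faces opposite to $z$.
\end{itemize}
Extend $\sigma^z$ by zero and set $\sigma_h=\sum_z\sigma^z$.
\end{construction}

Let $J_F$ be the jump of $\sigma(u_h)n$ on an interior face $F$, and $J_F=\gN-\sigma(u_h)n$ on a Neumann face. Summing over these two kinds of faces only, set
\[
\eta_{\sharp,z}^2=\sum_{T\ni z}h_T^2\|f+\dv\sigma(u_h)\|_T^2+\sum_{F\ni z}h_F\|J_F\|_F^2,\qquad
\delta=\Big(\sum_z\eta_{\sharp,z}^2\Big)^{1/2}+\osc .
\]
The associated element and face bubbles vanish on $\GC$, and $a(u,v)=L(v)$ for such test functions. The standard bubble estimates \cite{Ve} thus give
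\begin{equation}\label{eq:bubble}
\delta\lesssim E .
\end{equation}

\begin{lemma}[Properties of $\sigma_h$]\label{lem:stress}
Construction~\ref{con} is well defined, \eqref{eq:equil} holds, and
\begin{equation}\label{eq:equiv}
\eta_q\simeq\delta+N_q(r)\qquad(2\le q\le\infty).
\end{equation}
\end{lemma}

\begin{proof}
The difference $\varsigma-\psi_z\sigma(u_h)$ must be a broken Raviart--Thomas field with divergence $-\Pi^p(\psi_z(f+\dv\sigma(u_h)))$ and normal jumps $-\psi_zJ_F$. Its normal trace must be $\Pi^p(\psi_z(\tau_h-\sigma(u_h)n))$ on Neumann and contact faces, and zero on the faces opposite to $z$. On one simplex, any divergence and normal traces of degree $\le p$ that satisfy the divergence theorem are attained, with the bound given by scaling.

Assign each jump to one side of its face. Take a spanning tree of the elements of $\omega_z$, rooted at an element with a Dirichlet face containing $z$ if there is one. Going from the leaves to the root, balance each element by adding a constant flux through the face shared with its parent. The root is balanced through its Dirichlet face. If there is no such face, it is balanced automatically, since $\langle\cR,\psi_zc\rangle=0$ for all $c\in\R^d$ by \eqref{eq:nitsche}. Thus the constraints can be met, and
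\[
\|\sigma^z-\psi_z\sigma(u_h)\|_{\omega_z}\lesssim\eta_{\sharp,z}+h_z^{1/2}\|r\|_{\Gamma_z}.
\]
Summing over $z$ gives \eqref{eq:equil} and $\|\sigma_h-\sigma(u_h)\|\lesssim\delta+N_2(r)$. Since $\tau_h-\Pi^p\tau_h=r-\Pi^pr$, we obtain $\eta_q\lesssim\delta+N_q(r)$.

Conversely, by \eqref{eq:equil}, the projections by $\Pi^p$ of $f+\dv\sigma(u_h)$, $J_F$ and $r$ are, up to sign, the divergence, jumps and normal traces of $\sigma_h-\sigma(u_h)$. Inverse inequalities give the reverse bound.
\end{proof}

\section{An explicit test case}\label{sec:test}

In this section $d=2$, the friction is of Tresca type, and $p$, $\gamma_0$, $\lambda$, $\mu$ are fixed.

\begin{definition}[Local estimator]
A \emph{local estimator} is a quantity $\eta=(\sum_T\eta_T^2)^{1/2}$, where $\eta_T\ge0$ is determined by the mesh, the boundary labels, $u_h$, $f$, $\gN$ and $s$ on a fixed number of element layers around $T$, and:
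\begin{enumerate}
\item $\eta_T=0$ if $u_h$ satisfies the differential equation and all the boundary conditions on that patch;
\item when lengths are multiplied by $\beta$, displacements by $\alpha$, $f$ by $\alpha\beta^{-2}$, and $\gN,s$ by $\alpha\beta^{-1}$, then $\eta_T$ is multiplied by $\alpha$, as is the energy norm.
\end{enumerate}
\end{definition}

An impossibility result for local estimators was obtained in \cite{Li} for linear interface problems with large contrast. Here the obstruction comes from the constraint.

\begin{theorem}[Sharpness]\label{th:sharp}
Let $p\ge1$ and $0<\theta<1$. There are two families of problems, with fixed $\Omega$ and $\GD$ and uniformly shape-regular meshes, along which $\Lambda\to\infty$ and, respectively,
\[
\text{\rm(a)}\quad\en e\gtrsim\Lambda^\theta\eta_2,\qquad\qquad\text{\rm(b)}\quad E\lesssim\Lambda^{-\theta}\eta_2,
\]
with constants also depending on $\theta$. Moreover, no local estimator satisfies both $\en e\le C(\eta+\osc)$ and $\eta\le CE$ with one constant $C$ on all such problems. For $p\ge2$ the set $\GC$ is fixed; for $p=1$ one of its endpoints varies.
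\end{theorem}

\begin{proof}
\emph{The problems.} Let $\Omega=((-2,2)\times(0,2))\setminus([0,2)\times[1,2))$ and $\GD=\{0\}\times(1,2)$. For small $\epsilon,h>0$, put $\ell=\epsilon h$ and
\[
\begin{cases}\GC=(-\ell,1)\times\{0\},\quad\varphi(x_1)=x_1&\text{if }p=1,\\
\GC=(-1,1)\times\{0\},\quad\varphi(x_1)=x_1(x_1+\ell)&\text{if }p\ge2.\end{cases}
\]
Fix a large $N$ and let $h\le h_0:=1/(4N)$. Take a mesh that coincides, within distance $Nh$ of $(-\ell,0)$, with the uniform mesh of right triangles with legs $h$ having this point as a vertex. Let $T_0$ be the element having a face that contains $I=(-\ell,0)\times\{0\}$.

Set $u_h=(0,\varphi(x_1))\in V_h$ and $\gN=\sigma(u_h)n$, and let $s\ge3\mu$ be any constant. On $\GC$ we have $u_h^n=-\varphi$, $u_h^t=0$, $b_h^n=0$ and $|b_h^t|=\mu|\varphi'|\le s$. Hence $r=\gamma\varphi n$ on $I$, and $r=0$ elsewhere. Take $f=-\dv\sigma(u_h)+f_1$, where $f_1$ is supported in $T_0$, has degree $\le p$ there, and satisfies
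\[
(f_1,v)_{T_0}=-(r,v)_I\quad\text{for all $v$ of degree $\le p$}.
\]
Then $u_h$ solves \eqref{eq:nitsche}.

Let $D=\max_I|\varphi|$. Testing with $v=f_1$ gives $h\|f_1\|\lesssim\|r\|_{L^1(I)}\simeq\epsilon D$. Thus $\delta\lesssim\epsilon D$, and \eqref{eq:equiv} gives, for small $\epsilon$,
\begin{equation}\label{eq:sizes}
\eta_q\simeq\epsilon^{1/q}D,\qquad\Lambda\simeq\epsilon^{-1/2}.
\end{equation}
Let $m=4/(1-\theta)$. We use the continuity of the trace from $H^1$ to $L^m$.

\emph{(a)} Take $h=h_0$. Since $u^n\le0$, we have $|e^n|\ge|\varphi|$ on $I$. Hence
\[
\en e\gtrsim\|\varphi\|_{L^m(I)}\simeq\epsilon^{1/m}D\gtrsim\Lambda^\theta\eta_2 .
\]

\emph{(b)} Take $h$ so small that $|\log\ell|^{-1/2}\le\epsilon$. Let $I^*\subset\bar I$ be an interval of length $\epsilon\ell$ containing the minimum point of $\varphi$ on $\bar I$. Then $0\le\varphi+D\lesssim\epsilon D$ on $I^*$. Let $r^*$ be constant on $I^*$, zero elsewhere, and have the same integral as $r$.

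For Tresca friction, the proof of \eqref{eq:abstract} uses only $\tau_h^n\le0$ and $|\tau_h^t|\le s$. It therefore applies with $b_h+r^*$ in place of $\tau_h$. The corresponding residual is $(f_1,v)_{T_0}+(r^*,v)_{I^*}$, which vanishes on constants. By the Poincar\'e, H\"older and scaled trace inequalities, its modulus is
\[
\lesssim\big(h\|f_1\|+\|r\|_{L^1(I)}(h/|I^*|)^{1/m}\big)\|\nabla v\|_{T_0}\lesssim\epsilon^{1-2/m}D\|\nabla v\|.
\]
Let $\chi(x)=\min\{1,(\log|x|/\log\ell)_+\}$ and $w=u_h+(0,D\chi)$. Then $w\in K$ and $\en{w-u_h}\lesssim D|\log\ell|^{-1/2}\le\epsilon D$. The gap equals $\int_{I^*}|r^*|(\varphi+D)\lesssim\epsilon^2D^2$. Hence $E\lesssim\epsilon^{1-2/m}D\simeq\Lambda^{-\theta}\eta_2$.

\emph{Local estimators.} Only the patches containing $T_0$ contribute to $\eta$. For $N$ large enough, they lie in the uniform part of the mesh. Fix $\epsilon$, and put $\beta=h/h_0$ with $h$ as in (b), and $k=\deg\varphi$. Choose $s=3\mu$ in (b) and $s=3\mu\beta^{1-k}$ in (a). On these patches, problem (b) is then the dilation of problem (a) with $\alpha=\beta^k$. So $\eta/D$ has the same value in both problems. For small $\epsilon$, reliability in (a) forces $\eta/D\gtrsim\epsilon^{1/m}$, because $\osc\lesssim\epsilon D$. Efficiency in (b) forces $\eta/D\lesssim\epsilon^{1-2/m}$. Since $m>3$, these bounds are incompatible as $\epsilon\to0$.
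\end{proof}

\begin{remark}[Dual norm of the residual]
By \eqref{eq:res}, the dual norm of $\cR$ used in \cite{FD} is $\lesssim\eta_2$. By (a), no constant multiple of it bounds the energy error. Taking $m>q$ in (a) and using \eqref{eq:sizes} also shows that $\eta_\infty$ cannot be replaced by any $\eta_q$ with $q<\infty$ in the upper bound.
\end{remark}

\section{Reliability and efficiency of the estimators}\label{sec:proof}

The pair $(u_h+r/\gamma,\tau_h)$ satisfies the contact and friction conditions pointwise. However, $r/\gamma$ is not the trace of an $H^1$ function in general. We replace it by one, losing little in the gap.

\subsection{An inverse estimate for projected polynomials}

Let $B$ be the closed unit ball of $\R^{d-1}$, and $|v|_{1/2,X}^2=\int_X\int_X|v(x)-v(x')|^2|x-x'|^{-d}$. Let $c(y)=(y-i)/(y+i)$ for $y\in\R$.

\begin{lemma}[Rational functions]\label{lem:rat}
If $R$ is a quotient of real polynomials of degree $\le k$ on $\R^{d-1}$, then $|c(R)|_{1/2,B}\le Ck$ with an absolute constant $C$.
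\end{lemma}

\begin{proof}
On a line, write $R=R_1/R_2$ with coprime polynomials. Then $c(R)=(R_1-iR_2)/(R_1+iR_2)$ is a unimodular constant times at most $k$ Blaschke factors $(x-\bar z)/(x-z)$, $z\notin\R$. A classical computation gives the squared seminorm of each factor on $\R$:
\[
\int_\R\int_\R\frac{4(\operatorname{Im}z)^2}{|x-z|^2|x'-z|^2}\,dx\,dx'=4\pi^2 .
\]
The seminorm is subadditive on products of unimodular functions, which settles $d=2$. For $d=3$, polar coordinates for $x-x'$ express $|v|_{1/2,B}^2$ as the integral of the squared one-dimensional seminorms over all chords of $B$. The set of chords has finite measure.
\end{proof}

Projections of polynomials do not have uniformly bounded seminorms: $[kx]_1$ tends to a step as $k\to\infty$. The next lemma shows that such steps occur only where the friction threshold is at most comparable to the residual, and smooths them. The cutoff $\zeta$ will be needed only at Dirichlet vertices.

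\begin{lemma}[Inverse estimate]\label{lem:inv}
Let $X\subset B$ be a union of at most $N$ simplices. Let $A$ and $b$ be $\R^d$-valued polynomials and $s$ a real polynomial, all of degree $\le p$. Put $\hat r=P_{s_+}(b-A)-b$, and suppose that $|\hat r|\le1$ and $s\ge-1$ on $X$. For every $\vartheta\in(0,1]$, there are $\hat g:B\to\R^d$ and $\zeta:B\to[0,1]$, with $\zeta=0$ outside $X$, such that:
\begin{enumerate}
\item $\hat g^n=\hat r^n$ a.e.\ on $X$, and $\hat g^t=\hat r^t$ a.e.\ on $X\cap\{s\ge4\}$;
\item $\|\hat g\|_X\le2\|\hat r\|_X$ and $\|\hat g-\hat r\|_{L^1(X)}+\|1-\zeta\|_{L^1(X)}\le\vartheta\|\hat r\|_X^2$;
\item $\|\hat g\|_{H^{1/2}(B)}+\|\zeta\hat g\|_{H^{1/2}(B)}\le C(p,N,\vartheta)$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\|\hat r\|_X=0$, take $\hat g=0$ and $\zeta=1_X$. Otherwise, identify tangential vectors with complex numbers (real ones if $d=2$), and put
\[
y=b^t-A^t,\quad\theta=\frac1s,\quad\beta=\frac{b^t}s,\quad Q=\frac{|y|^2-s^2}s,\quad W=\frac1s\Big(\frac{s^2y^2}{|y|^2}-(b^t)^2\Big).
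\]
Let $R_j$ run over $A^n$, $b^n$, $s$, $|A^t|^2$, $\theta$, $Q$ and the real and imaginary parts of $A^t$, $\beta$, $W$. We omit any function whose denominator vanishes identically, since it is then not used, and we discard the zeros of the other denominators. Define
\[
\mathsf d=\mathsf d(x,x')=\sum_j|c(R_j(x))-c(R_j(x'))|.
\]
Primes denote values at $x'$, and $T_9$ denotes truncation to $[-9,9]$. Since $|c(R)-c(R')|=2|\sin(\arctan R-\arctan R')|$,
\begin{equation}\label{eq:chord}
|T_9(R_j)-T_9(R_j')|\lesssim\mathsf d\qquad\text{if }R_j,R_j'\ge-9\text{ or if }R_j,R_j'\le9 .
\end{equation}

\emph{Step 1: Lipschitz bounds.} Let $\chi=\min(1,(s-3)_+)$. We claim that $\hat r^n$, $\chi$ and $\chi\hat r^t$ are Lipschitz on $X$ for $\mathsf d$, with an absolute constant.

For $\chi$, this follows from \eqref{eq:chord}. Next, $\hat r^n=\min(-A^n,-b^n)\in[-1,1]$. So $-A^n,-b^n\ge-1$ and $\hat r^n=\min(T_9(-A^n),T_9(-b^n))$, and \eqref{eq:chord} applies again.

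It remains to prove $|\hat r^t-\hat r^{t\prime}|\lesssim\mathsf d$ when $s,s'\ge3$. We drop the superscript $t$, and note that $0<\theta\le1/3$ and $|\beta|\le4/3$. There are three cases.

Suppose that $|A|,|A'|\le2$. With $\nu=(|y|-s)_+=|\hat r+A|\le3$, we have
\[
\hat r=-A-\nu\,[\beta-\theta A]_1,\qquad Q_+=2\nu+\theta\nu^2\le9 .
\]
The second identity gives $|\nu-\nu'|\le|Q_+-Q_+'|+9|\theta-\theta'|$. The first one and \eqref{eq:chord} then give the claim.

Suppose that $|A|,|A'|>1$. If $|y|\le s$, we would have $\hat r=-A$, contradicting $|\hat r|\le1$. So $b+\hat r=sy/|y|$ at both points. Squaring gives $W=2\beta\hat r+\theta\hat r^2$. Also $|\beta+\theta\hat r|=1$, so $|W|\le3$. Now
\[
W-W'=(\hat r-\hat r')\big(2\beta+\theta(\hat r+\hat r')\big)+2\hat r'(\beta-\beta')+\hat r'^2(\theta-\theta'),
\]
and $|2\beta+\theta(\hat r+\hat r')|\ge2-2/3$. Hence $|\hat r-\hat r'|\le|W-W'|+2|\beta-\beta'|+|\theta-\theta'|\lesssim\mathsf d$.

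In the remaining case, one of $|A|,|A'|$ is at most $1$ and the other exceeds $2$. Then \eqref{eq:chord} for $|A|^2$ gives $\mathsf d\gtrsim1$, while $|\hat r-\hat r'|\le2$.

\emph{Step 2: extension.} Extend each real component $v$ of $\hat r^n$, $\chi$ and $\chi\hat r^t$ to $B$ by McShane's formula $\inf_{x'\in X}(v(x')+C\mathsf d(\cdot,x'))$, truncated to $[-1,1]$. The extensions are Lipschitz for $\mathsf d$. By Lemma~\ref{lem:rat}, their norms in $H^{1/2}(B)$ are at most $C(p)$.

\emph{Step 3: smoothing.} Let $v=1_X\hat r^t$ on $\R^{d-1}$. The restrictions of its components to lines belong to one semialgebraic family, depending only on $p$ and $N$. Such functions have a uniformly bounded number of intervals of monotonicity \cite{vdD}. Since $|v|\le1$, it follows that $\|v(\cdot+x)-v\|_{L^1}\le C|x|$. The mollification $v_\epsilon$ at scale $\epsilon$ thus satisfies
\[
|v_\epsilon|\le1,\quad\|v_\epsilon\|_{L^2}\le\|\hat r\|_X,\quad\|v_\epsilon-v\|_{L^1}\le C\epsilon,\quad|v_\epsilon|_{1/2,B}\le C\epsilon^{-1/2}\|\hat r\|_X .
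\]
Using the extensions of Step 2, set
\[
\hat g=\hat r^nn+\chi\hat r^t+(1-\chi)v_\epsilon,\qquad\zeta=\min\big(1,\operatorname{dist}(\cdot,\R^{d-1}\setminus X)/\epsilon\big).
\]
Then $\|1-\zeta\|_{L^1(X)}\le C\epsilon$. Choose $\epsilon=c_0\vartheta\|\hat r\|_X^2$ with $c_0=c_0(p,N)$ small. Properties 1 and 2 follow, and $\epsilon^{-1/2}\|\hat r\|_X=(c_0\vartheta)^{-1/2}$. The bound on $\hat g$ in property 3 holds because $H^{1/2}\cap L^\infty$ is an algebra.

Finally, only pairs with one point in $X$ contribute to $|\zeta\hat g|_{1/2,B}$, and $\int|\zeta(x)-\zeta(x')|^2|x-x'|^{-d}dx'\le C/\epsilon$. Hence $|\zeta\hat g|_{1/2,B}\lesssim|\hat g|_{1/2,B}+\epsilon^{-1/2}\|\hat g\|_X$, which completes the proof.
\end{proof}

\subsection{An admissible displacement}

For $z\in\VC$, put $\delta_z=h_z^{-d/2}(\eta_{\sharp,z}+\osc_z)$, so that $\sum_zh_z^d\delta_z^2\lesssim\delta^2$.

\begin{lemma}[One polynomial per patch]\label{lem:patch}
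For $z\in\VC$, there is a polynomial $u_z$ of degree $\le p$ such that
\[
h_z^{-1}|u_h-u_z|+|\nabla(u_h-u_z)|\lesssim\delta_z\quad\text{in }\omega_z .
\]
If $z$ belongs to a Dirichlet face, then $u_z=0$ on $H$.
\end{lemma}

\begin{proof}
Let $u_T$ be the polynomial that coincides with $u_h$ on $T$. If $T,T'\subset\omega_z$ share a face $F$, then $v=u_T-u_{T'}$ vanishes on the hyperplane of $F$.

On polynomials with this property, the map $v\mapsto(\sigma(v)n|_F,\dv\sigma(v))$ is injective. Indeed, write $v=y^kv_k+O(y^{k+1})$, where $y$ is the normal coordinate, $k\ge1$, and $v_k\ne0$ does not depend on $y$. The matrix $\mathsf A=\mu I+(\lambda+\mu)n\otimes n$ is invertible. If $k=1$, then $\sigma(v)n=\mathsf Av_1$ on $F$. If $k\ge2$, the leading term of $\dv\sigma(v)$ is $k(k-1)y^{k-2}\mathsf Av_k$.

We have $\dv\sigma(v)=(\dv\sigma(u_T)+f_z)-(\dv\sigma(u_{T'})+f_z)$. The norms of these two polynomials on $\omega_z$ are equivalent to their norms on $T$ and $T'$, respectively. Equivalence of norms and scaling therefore give $h_z^{-1}|v|+|\nabla v|\lesssim\delta_z$ in $\omega_z$.

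Take $u_z=u_T$ for one element $T\subset\omega_z$, and chain through the patch. If $z$ belongs to a Dirichlet face, choose $T$ adjacent to that face, which lies in $H$ by Assumption~\ref{ass:flat}.
\end{proof}

As in \cite{FD}, let $|v|_{{\rm C},h}^2=\sum_{F\subset\GC}h_F^{-1}\|v\|_F^2$ and $\tn v^2=\|\nabla v\|^2+|v|_{{\rm C},h}^2$. For $\bullet\in\{n,t\}$, set $\varrho^\bullet=\|\gamma^{-1/2}r^\bullet\|_{\GC}$. By \eqref{eq:equiv}, $\eta_2\simeq\delta+\varrho^n+\varrho^t$. Below, only constants denoted by $C_\vartheta$ depend on $\vartheta$.

\begin{proposition}[Admissible displacement]\label{prop}
For every $\vartheta\in(0,1]$, there is $w\in K$ such that $g=w-u_h$ satisfies
\begin{gather}
\tn g\le C_\vartheta\eta_\infty,\qquad|g|_{{\rm C},h}\lesssim\eta_2,\label{eq:g}\\
(\varrho^n)^2+G^n(w)\le(r^n,g^n)_{\GC}+C(\delta+\vartheta\eta_2)\eta_2,\label{eq:Gn}\\
(\varrho^t)^2+G^t(w)\le(r^t,g^t)_{\GC}+C(\delta+\varrho^n+\vartheta\eta_2)\eta_2.\label{eq:Gt}
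\end{gather}
\end{proposition}

\begin{proof}
\emph{Step 1: a polynomial model of the residual.} Fix $z\in\VC$. Put $\gamma_z=\gamma_0/h_z$, so that $\gamma_z\le\gamma\lesssim\gamma_z$ on $\Gamma_z$. Put $b_z=\sigma(u_z)n$, and $s_z=-\muC b_z^n$ in the Coulomb case. Define
\[
r_z=P_{(s_z)_+}(b_z-\gamma_zu_z)-b_z,\qquad\bar r=P_{S_h}(b_h-\gamma_zu_h)-b_h .
\]
Let $\epsilon^n=\delta_z$ and $\epsilon^t=\delta_z+\muC|r^n|$. The projections are Lipschitz in both the argument and the radius. Lemma~\ref{lem:patch} thus gives, a.e.\ on $\Gamma_z$,
\begin{equation}\label{eq:pert}
|b_z-b_h|+\gamma|u_z-u_h|\lesssim\delta_z,\qquad|s_z-S_h|\lesssim\epsilon^t,\qquad|r_z^\bullet-\bar r^\bullet|\lesssim\epsilon^\bullet .
\end{equation}

Fix a point of $\Gamma_z$ and a component $\bullet$, and drop the superscript. Let $\mathcal C$ be $(-\infty,0]$ for $\bullet=n$, and the ball of radius $S_h$ for $\bullet=t$. The characterization of the projection reads
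\begin{equation}\label{eq:proj}
(\tau_h-y)\cdot(u_h+r/\gamma)\le0,\qquad(b_h+\bar r-y)\cdot(u_h+\bar r/\gamma_z)\le0\qquad\forall y\in\mathcal C .
\end{equation}
Take $y=b_h+\bar r$ in the first inequality and $y=\tau_h$ in the second, and add. This gives $(r-\bar r)\cdot(r/\gamma-\bar r/\gamma_z)\le0$, and hence $(|r|-|\bar r|)(|r|/\gamma-|\bar r|/\gamma_z)\le0$. Since $\gamma_z\le\gamma$, we recover the well-known inequalities \cite{GB}
\begin{equation}\label{eq:GB}
|\bar r|\le|r|,\qquad|\bar r|/\gamma_z\ge|r|/\gamma .
\end{equation}
Applying \eqref{eq:pert} and \eqref{eq:GB} first to the normal and then to the tangential component, we obtain for the full vectors
\begin{equation}\label{eq:compare}
|r_z|+\delta_z\simeq|r|+\delta_z\quad\text{a.e.\ on }\Gamma_z .
\end{equation}

\emph{Step 2: a pointwise inequality.} Again for one component, define
\[
j(v)=\sup_{y\in\mathcal C}(-y\cdot v),\qquad\Phi(v)=r\cdot(v-u_h)-j(v)-\tau_h\cdot v .
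\]
The function $\Phi$ is concave, and $\int_{\GC}\Phi(w)=(r,w-u_h)_{\GC}-G^\bullet(w)$ for $w\in K$.

Let $\tilde w=u_z+r_z/\gamma_z$. The analogue of \eqref{eq:proj} for $r_z$ shows that $\tilde w^n\le0$. It also provides $y\in\mathcal C$ with $j(\tilde w)=-y\cdot\tilde w$ and $|y-(b_z+r_z)|\lesssim\epsilon$. Indeed, for $\bullet=n$ take $y=b_z+r_z$. For $\bullet=t$ and $\tilde w\ne0$, we have $b_z+r_z=-(s_z)_+\tilde w/|\tilde w|$, and we take $y=-S_h\tilde w/|\tilde w|$. For $\bullet=t$ and $\tilde w=0$, take $y=[b_z+r_z]_{S_h}$.

Put $\Delta=h_z\epsilon(|r|+\epsilon)$. By \eqref{eq:pert}--\eqref{eq:GB},
\begin{align*}
j(\tilde w)+\tau_h\cdot\tilde w=(\tau_h-y)\cdot\tilde w&\le(\tau_h-y)\cdot(\tilde w-u_h-r/\gamma)\\
&\le(r-\bar r)\cdot(\bar r/\gamma_z-r/\gamma)+C\Delta .
\end{align*}
Also $r\cdot(\tilde w-u_h)\ge r\cdot\bar r/\gamma_z-C\Delta$. Subtracting and using \eqref{eq:GB}, we get
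\begin{equation}\label{eq:Phi}
\Phi(\tilde w)\ge\frac{|r|^2}\gamma+\frac{|\bar r|^2}{\gamma_z}-\frac{r\cdot\bar r}\gamma-C\Delta\ge\frac{|r|^2}\gamma-C\Delta .
\end{equation}

\emph{Step 3: lifting.} Let $\rho_z=C_0(\|r\|_{L^\infty(\Gamma_z)}+\delta_z)$, with $C_0\ge1$ chosen so that $|r_z|\le\rho_z$ and $s_z\ge-\rho_z$ on $\Gamma_z$. If $\rho_z=0$, set $w_z=u_z$. Otherwise, apply Lemma~\ref{lem:inv} to $(\gamma_zu_z,b_z,s_z)/\rho_z$ in the variable $(x-z)/h_z$. Return to the original variable, and let $g_z=\rho_z\hat g$. Then
\begin{equation}\label{eq:scaled}
\|g_z\|_{\Gamma_z}\le2\|r_z\|_{\Gamma_z},\qquad\rho_z\|g_z-r_z\|_{L^1(\Gamma_z)}+\rho_z^2\|1-\zeta\|_{L^1(\Gamma_z)}\le\vartheta\|r_z\|_{\Gamma_z}^2 .
\end{equation}
If $z$ belongs to no Dirichlet face, replace $\zeta$ by $1$. Extend $\zeta\hat g$ boundedly from $H^{1/2}(B)$ to $H^1(\R^d)$. Scaling back gives $w_z\in H^1(\omega_z)^d$ with
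\[
w_z=u_z+\zeta g_z/\gamma_z\ \text{ on }H\cap\partial\omega_z,\qquad
h_z^{-1}\|w_z-u_h\|_{\omega_z}+\|\nabla(w_z-u_h)\|_{\omega_z}\le C_\vartheta h_z^{d/2}\rho_z .
\]
At a Dirichlet vertex, $u_z=0$ on $H$ and $\zeta=0$ outside $\Gamma_z$. Hence $w_z$ vanishes on the Dirichlet faces containing $z$. In all cases $w_z^n=\zeta\tilde w^n\le0$ on $\Gamma_z$.

The functions $g_z$ and $r_z$ differ only in the tangential component, and only where $s_z<4\rho_z$. There $S_h\lesssim\rho_z$, so the tangential $\Phi$ is Lipschitz with constant $|r|+2S_h\lesssim\rho_z$. At a Dirichlet vertex, we also have $\Phi(0)=-r\cdot u_h\ge-C\Delta$ by \eqref{eq:pert}. Concavity and \eqref{eq:Phi} therefore give, in all cases,
\begin{equation}\label{eq:Phiz}
\Phi(w_z)\ge|r|^2/\gamma-C\Delta-Ch_z\big(\rho_z|g_z-r_z|+\rho_z^2(1-\zeta)\big).
\end{equation}

\emph{Step 4: assembly.} Set $w=u_h+\sum_{z\in\VC}\psi_z(w_z-u_h)$. On $\GC$, it is the convex combination $\sum_z\psi_zw_z$, and it vanishes on $\GD$. So $w\in K$. By \eqref{eq:equiv} and \eqref{eq:compare},
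\[
\sum_zh_z^d\rho_z^2\lesssim\eta_\infty^2,\qquad\sum_zh_z\|r_z\|_{\Gamma_z}^2\lesssim\eta_2^2 .
\]
Together with \eqref{eq:scaled} and the finite overlap of the patches, this gives \eqref{eq:g}.

Finally, $\Phi(w)\ge\sum_z\psi_z\Phi(w_z)$ by concavity. Insert \eqref{eq:Phiz} and integrate over $\GC$. By \eqref{eq:scaled}, the last term contributes at most $C\vartheta\eta_2^2$. By the Cauchy--Schwarz inequality, $\Delta$ contributes at most $C\delta\eta_2$ for $\bullet=n$ and $C(\delta+\varrho^n)\eta_2$ for $\bullet=t$. This proves \eqref{eq:Gn} and \eqref{eq:Gt}.
\end{proof}

\subsection{Proof of Theorem~\ref{th:main}}

\emph{Upper bound.} Apply Proposition~\ref{prop} with $\vartheta=1$. It gives $\en{w-u_h}\lesssim\eta_\infty$ and
\[
G(w)\lesssim(\varrho^n+\varrho^t)|g|_{{\rm C},h}+\eta_2^2\lesssim\eta_2^2 .
\]
Theorem~\ref{th:basic} yields $E\lesssim\eta_\infty$, as well as the last assertion.

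\emph{Lower bound.} We use two estimates of the traction error, valid for all $v\in V$:
\begin{equation}\label{eq:L}
|\cL(v)|\lesssim(E+\eta_2)\en v,\qquad|\cL(v)+(r,v)_{\GC}|\lesssim E\,\tn v .
\end{equation}
The first follows from \eqref{eq:res}. In the second, the left-hand side depends only on $v|_{\GC}$, so we may replace $v$ by $\tilde v=\sum_{z\in\VC}\psi_zv$. Friedrichs' inequality
\[
h_z^{-1}\|v\|_{\omega_z}\lesssim\|\nabla v\|_{\omega_z}+h_z^{-1/2}\|v\|_{\Gamma_z}
\]
gives $\sum_T(\|\nabla\tilde v\|_T^2+h_T^{-2}\|\tilde v\|_T^2)\lesssim\tn v^2$. Integration by parts on each element shows that $\cL(\tilde v)+(r,\tilde v)_{\GC}-a(e,\tilde v)$ consists only of the terms $(f+\dv\sigma(u_h),\tilde v)_T$ and $(J_F,\tilde v)_F$. Their sum is $\lesssim\delta\tn v$, and \eqref{eq:bubble} completes the proof of \eqref{eq:L}.

We must show that $\eta_2^2\lesssim E\eta_\infty$. This is obvious if $E>\eta_\infty$, so assume $E\le\eta_\infty$. Take $w$ from Proposition~\ref{prop}, and note that $u-w=e-g$. Lemma~\ref{lem:mono} gives
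\[
-\cL(g^nn)-G^n(w)\le-\cL(e^nn).
\]
Apply the second estimate in \eqref{eq:L} to $g^nn$, and the first to $e^nn$. With \eqref{eq:g}, we obtain
\[
(r^n,g^n)_{\GC}-G^n(w)\le C_\vartheta E\eta_\infty .
\]
By \eqref{eq:Gn} and \eqref{eq:bubble},
\begin{equation}\label{eq:rn}
(\varrho^n)^2\le C_\vartheta E\eta_\infty+C\vartheta\eta_2^2 .
\end{equation}

For the tangential component, Lemma~\ref{lem:mono} gives
\[
-\cL(g^t)-G^t(w)\le-\cL(e^t)+\muC\cL(\phi_en)-\muC\cL(\phi_gn).
\]
We treat $g^t$, $e^t$ and $\phi_en$ as before. Since $|\phi_g|\le|g|$ on $\GC$, the second estimate in \eqref{eq:L} and \eqref{eq:g} give
\[
|\cL(\phi_gn)|\lesssim E\tn g+\varrho^n|g|_{{\rm C},h}\le C_\vartheta E\eta_\infty+C\varrho^n\eta_2 .
\]
Hence, by \eqref{eq:Gt},
\[
(\varrho^t)^2\le C_\vartheta E\eta_\infty+C\vartheta\eta_2^2+C\varrho^n\eta_2 .
\]
Recall that $\eta_2^2\lesssim\delta^2+(\varrho^n)^2+(\varrho^t)^2$. Absorb the product $\varrho^n\eta_2$ by Young's inequality, and then use \eqref{eq:rn}. This gives $\eta_2^2\le C_\vartheta E\eta_\infty+C\vartheta\eta_2^2$, with $C$ independent of $\vartheta$. Choosing $\vartheta$ small concludes the proof.\qed

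\subsection{Proof of Corollary~\ref{cor}}

Suppose that $\eta_\infty\lesssim\eta_2+\omega$ for some $\omega\ge0$. Theorem~\ref{th:main} then gives $E\lesssim\eta_2+\omega$ and $\eta_2^2\lesssim E(\eta_2+\omega)$, so that $\eta_2+\omega\simeq E+\omega$. The choice $\omega=\eta_{{\rm C},\infty}$ proves the first assertion. It remains to justify the choice $\omega=\eta_\partial$ when $p=1$.

In this case, $b_z$ and $s_z$ are constant and $u_z$ is affine. We claim that
\begin{equation}\label{eq:three}
|r_z(x)|\lesssim|r_z(x_-)|+|r_z(x_+)|\qquad\text{for }x\in[x_-,x_+]\subset H .
\end{equation}
The normal component is monotone along the segment. For the tangential one, let $S=(s_z)_+$, which we may assume positive. Let $y\in[y_-,y_+]$ and $v_\pm=[y_\pm]_S$. Since $y_\pm=k_\pm v_\pm$ with $k_\pm\ge1$, we have $y=kv$ for some $k\ge1$ and $v\in[v_-,v_+]$. If $k_+=k_-=1$, then $[y]_S=v$. Otherwise, one of $v_\pm$ has length $S$, and $|[y]_S-v|\le S-|v|\le|v_+-v_-|$. In both cases $|[y]_S-b_z^t|\le3\max_\pm|v_\pm-b_z^t|$, which proves \eqref{eq:three}.

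If $z$ is in the relative interior of $\GC$, then $\Gamma_z$ contains a ball of $H$ centred at $z$ with radius $\gtrsim h_z$. Averaging \eqref{eq:three} over antipodal pairs in this ball gives
\[
|r_z(z)|\lesssim h_z^{(1-d)/2}\|r_z\|_{\Gamma_z}.
\]
Let $F$ be a contact face having only such vertices, and let $z_0$ be one of them. By \eqref{eq:three}, $|r_{z_0}|$ is bounded on $F$ by a multiple of the sum of its values at the vertices. The functions $r_z$ are continuous, so \eqref{eq:compare} gives $|r_{z_0}(z)|\lesssim|r_z(z)|+\delta_z$ at each vertex $z$ of $F$. Hence
\[
\|r\|_{L^\infty(F)}\lesssim\sum_{z\in F}\big(\delta_z+h_z^{(1-d)/2}\|r\|_{\Gamma_z}\big).
\]
These faces therefore contribute at most $C\eta_2$ to $\eta_{{\rm C},\infty}$, and the others contribute $\eta_\partial$. Thus $\eta_\infty\lesssim\eta_2+\eta_\partial$.\qed

\end{document}
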